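\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Isot}{\mathrm{Isot}}
\newcommand{\Unk}{\mathrm{Unk}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Sig}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\Q}{\mathbb{Q}}

\title[Reducing curves of once-stabilized Heegaard splittings]
{Reducing curves and the mapping class groups of once-stabilized Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30, 57M60}
\keywords{3-manifold, Heegaard splitting, mapping class group, amalgamated product}

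\begin{document}

\begin{abstract}
Stabilize once a Heegaard splitting of genus $g\ge 2$ and distance greater than $2g+2$. Johnson showed that the isotopy subgroup of the resulting mapping class group is generated by two subgroups, one for each handlebody, and Iguchi proved that it is their amalgamated product. We give a short proof of Iguchi's theorem by counting intersections of reducing curves. We also show that, contrary to a further claim in Iguchi's paper, the group is not finitely presented.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a Heegaard surface $\Sig$ in a compact orientable $3$-manifold $N$, write $\MCG(N,\Sig)$ for the group of components of the diffeomorphism group of the pair $(N,\Sig)$. Its \emph{isotopy subgroup} $\Isot(N,\Sig)$ consists of the classes that become trivial in $\MCG(N)$.

Let $M=V^-\cup_{\Sig'}V^+$ be a Heegaard splitting of genus $g\ge2$ of a closed orientable $3$-manifold, and let $\Sig$ be obtained by stabilizing $\Sig'$ once. Pushed into $V^\pm$, the surface $\Sig$ becomes a Heegaard surface $\Sig^\pm$ of that handlebody. It is also a Heegaard surface of a product neighborhood $P$ of $\Sig'$. Thus $G:=\Isot(M,\Sig)$ has subgroups
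\[
G^\pm:=\Isot(V^\pm,\Sig^\pm),\qquad G^0:=\Isot(P,\Sig)\subset G^-\cap G^+ .
\]
Johnson \cite{Jo11} showed that $G^-$ and $G^+$ generate $G$ when the distance $d(\Sig')$ exceeds $2g+2$. He left as a conjecture that they generate it as an amalgamated product. The conjecture was settled by the main theorem of \cite{Ig24}.

\begin{theorem}[Iguchi {\cite[Theorem~1.1]{Ig24}}]\label{thm:main}
If $d(\Sig')>2g+2$, then the natural homomorphism
\[
\Isot(V^-,\Sig^-)*_{G^0}\Isot(V^+,\Sig^+)\longrightarrow \Isot(M,\Sig)
\]
is an isomorphism.
\end{theorem}

Iguchi takes surjectivity from \cite{Jo11}, and so do we. The problem is injectivity. In \cite{Ig24} it is proved by analyzing the singularities of a two-parameter family of sweep-outs, and then running a parametrized innermost disk argument that rests on the Smale conjecture. Our proof uses one outermost arc argument and the pigeonhole principle. It also needs only a distance bound independent of the genus. Let $\delta\subset\Sig$ be the curve that cuts off the stabilizing handle, and let $i(\cdot,\cdot)$ denote geometric intersection number.

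\begin{theorem}\label{thm:growth}
Suppose that $d(\Sig')\ge7$. If $x_1,\dots,x_n$, with $n\ge1$, lie alternately in $G^-\setminus G^0$ and $G^+\setminus G^0$, starting with either, then
\[
i(\delta,\,x_1\cdots x_n\delta)\ge 2^{n+1}.
\]
In particular, $G^-*_{G^0}G^+\to G$ is injective.
\end{theorem}

Iguchi deduces Theorem~\ref{thm:main} from a statement about spaces of surfaces, which we recover as a consequence. Let $\He$ be the space of surfaces in $M$ isotopic to $\Sig$. Fix spines $K^\pm$ of $V^\pm$ outside $P$, and let $\He^\pm\subset\He$ consist of the Heegaard surfaces of the exterior of $K^\mp$.

\begin{corollary}[{\cite[Theorem~1.2]{Ig24}}]\label{cor:space}
If $d(\Sig')>2g+2$, then $\He^-\cup\He^+\hookrightarrow\He$ is a homotopy equivalence.
\end{corollary}

It is further asserted in \cite[Theorem~1.3 and Corollary~1.4]{Ig24} that $G^\pm$, $G$ and $\MCG(M,\Sig)$ are finitely presented. These assertions play no part in Theorem~\ref{thm:main}, and they turn out to be false.

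\begin{theorem}\label{thm:handlebody}
Let $\Sig$ be a genus $g+1$ Heegaard surface of a handlebody $V$ of genus $g\ge2$. Then $H_2(\Isot(V,\Sig);\Q)$ is infinite-dimensional. Hence $\Isot(V,\Sig)$ is not finitely presented.
\end{theorem}

\begin{corollary}\label{cor:notfp}
If $d(\Sig')>2g+2$, then neither $\Isot(M,\Sig)$ nor $\MCG(M,\Sig)$ is finitely presented.
\end{corollary}

All of these groups are finitely generated, by \cite{Sc13} and \cite{Jo11}.

Several of the ideas below have precedents. Scharlemann \cite{Sc04} and Akbas \cite{Ak08} used intersection numbers of reducing curves to obtain generators and an amalgam decomposition for the genus two Goeritz group of $S^3$; see also Cho \cite{Ch08}. Outermost disks are a standard way to control projections of meridians to subsurfaces, as in Masur--Schleimer \cite{MS13}. Proposition~\ref{prop:doubling} is in the spirit of Behrstock's inequality \cite{Be06} and of Leininger's elementary proof of it, recorded in \cite{Ma10}. The obstruction in Theorem~\ref{thm:handlebody} is modeled on the one found for subgroups of products of free groups by Stallings \cite{St63} and Baumslag--Roseblade \cite{BR84}.

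Section~\ref{sec:prelim} fixes notation and identifies the stabilizer of $\delta$ in $G^\pm$. Section~\ref{sec:waves} contains the intersection estimate. Theorems~\ref{thm:growth} and~\ref{thm:main} and Corollary~\ref{cor:space} follow in Section~\ref{sec:proof}. Section~\ref{sec:handlebody} deals with finite presentability and is not needed for the rest.

\section{Preliminaries}\label{sec:prelim}

Put $J=[-1,1]$. A \emph{curve} is an essential simple closed curve, unoriented and usually taken up to isotopy.

\subsection{Distance}

The curve graph of $\Sig'$ has a vertex for each curve and an edge for each pair of disjoint curves. Denote its metric by $d$. If $\mathcal D^\pm$ is the set of curves that bound disks in $V^\pm$, the \emph{distance} of the splitting is $d(\Sig'):=d(\mathcal D^-,\mathcal D^+)$ \cite{He01}.

\begin{lemma}\label{lem:two}
Two curves in $\Sig'$ that meet transversely in at most two points are at distance at most $2$.
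\end{lemma}

\begin{proof}
We may assume that the curves meet. Their union is then a connected graph of Euler characteristic at least $-2$. Since $\chi(\Sig')\le-2$, some complementary region is not a disk. So a regular neighborhood of the graph has an essential boundary component, and this is disjoint from both curves.
\end{proof}

\subsection{Compression bodies}

We recall two standard facts. Let $C$ be a compression body whose inner boundary $\partial_-C$ is either empty or a connected surface of positive genus.

\begin{lemma}\label{lem:compression}
\begin{enumerate}
\item A diffeomorphism of $C$ that is the identity on $\partial_+C$ is isotopic to the identity relative to $\partial_+C$.
\item If $C$ is obtained from a product $F\times J$ by attaching one $1$-handle, with cocore $D$, then $\partial D$ is the only nonseparating curve in $\partial_+C$ that bounds a disk in $C$.
\end{enumerate}
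\end{lemma}

\begin{proof}
(1) By irreducibility, the map can be isotoped to fix a system of disks that cuts $C$ into a ball or a product. These two cases are classical \cite{Ce68,Wa68}.

(2) Let $D'$ be a disk with nonseparating boundary that meets $D$ minimally. Cutting $\partial_+C$ along $\partial D$ gives $F$ with two holes. If $D'$ meets $D$, an outermost subdisk of $D'$ gives an essential arc from one hole to itself. This arc is null-homotopic in $F$, so it encircles just the second hole. Every arc of $\partial D'$ leaving the second hole must then end on the first. So the first hole carries more endpoints than the second, which is absurd. Hence $D'$ misses $D$, and $\partial D'$ bounds a disk in $F$. As $\partial D'$ is nonseparating, this disk contains exactly one hole.
\end{proof}

\subsection{The reducing curve and its stabilizer}\label{sub:setup}

Choose a ball $Z\subset\Int P$ that meets $\Sig'$ in an equatorial disk $\Delta$. Put $\delta=\partial\Delta$ and $S=\Sig'\setminus\Int\Delta$. Then
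\[
\Sig=S\cup_\delta T,
\]
where $T$ is an unknotted one-holed torus in $Z$. Let $U^\pm$ be the handlebody bounded by $\Sig$ that agrees with $V^\pm$ outside $Z$. The hemisphere $\Delta^\pm=U^\pm\cap\partial Z$ has boundary $\delta$, and it cuts $U^\pm$ into $V^\pm\setminus\Int Z$ and a solid torus. Let $m^\pm\subset T$ be the meridian of this solid torus. The curves $m^-$ and $m^+$ meet once, and $T$ is a regular neighborhood of their union. We fix a hyperbolic metric on $\Sig$ in which $\delta$ and $m^\pm$ are geodesics, and we represent other curves by geodesics unless we say otherwise.

The manifold $C^\pm=P\cap U^\pm$ is a compression body with one $1$-handle, whose cocore is bounded by $m^\pm$. Set
\[
W^\pm:=V^\pm\cup P=U^\pm\cup_\Sig C^\mp .
\]
Shrinking $W^\pm$ onto $V^\pm$ identifies $G^\pm$ with $\Isot(W^\pm,\Sig)$.

Let $N$ be one of $P$, $W^\pm$, $M$. An element of $\Isot(N,\Sig)$ preserves the orientation of $N$. If its restriction to $\Sig$ is isotopic to the identity, it therefore preserves each side of $\Sig$, and it is trivial by Lemma~\ref{lem:compression}(1). So $G^0$, $G^\pm$ and $G$ all embed in the mapping class group of $\Sig$, and we regard them as subgroups of it. Isotopy extension gives the inclusions $G^0\subset G^\pm\subset G$.

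\begin{theorem}[Johnson {\cite[Lemmas~2 and~3 and proof of Theorem~1]{Jo11}}]\label{thm:johnson}
If $d(\Sig')>2g+2$, then $G$ is generated by $G^-\cup G^+$.
\end{theorem}

This theorem is not used in the proof of Theorem~\ref{thm:growth}. From now on $\ep$ denotes a sign.

\begin{lemma}\label{lem:stabilizer}
Let $x\in G^\ep$. Then $x\delta$ bounds a disk in $U^\ep$ and is disjoint from $m^{-\ep}$. If $i(\delta,x\delta)=0$, then $x\in G^0$.
\end{lemma}

\begin{proof}
By symmetry take $\ep=+$. Represent $x$ by a diffeomorphism $f$ of $(W^+,\Sig)$ that is isotopic to the identity of $W^+$. It preserves $U^+$ and $C^-$, so $xm^-=m^-$ by Lemma~\ref{lem:compression}(2). This gives the first assertion.

Suppose that $i(\delta,x\delta)=0$. The one-holed tori $T$ and $xT$ both contain $m^-$, and neither has a separating geodesic in its interior. Hence $xT=T$. Now $xm^+$ is a nonseparating curve in $T$ that bounds a disk in $U^+$. Its algebraic intersection number with $m^+$ is zero, so $xm^+=m^+$. It follows that $f|_\Sig$ extends over $C^+$. Gluing such an extension to $f|_{C^-}$ gives a diffeomorphism $h$ of $(P,\Sig)$. On the boundary component $\partial W^+$ of $P$ we have $h=f$, so $h$ is isotopic to the identity there. By Lemma~\ref{lem:compression}(1) for the product $P$, the map $h$ is isotopic to the identity of $P$. Since $h|_\Sig=f|_\Sig$, we get $x\in G^0$.
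\end{proof}

\section{Waves and intersection numbers}\label{sec:waves}

A properly embedded arc in $S$ or $T$ is \emph{essential} if it is not parallel into $\delta$. For an essential arc $a\subset S$, let $\hat a\subset\Sig'$ be the union of $a$ with the chord of $\Delta$ that joins its endpoints. This curve is essential, because a disk bounded by $\hat a$ would contain a parallelism from $a$ into $\delta$. Two chords cross at most once, so Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:arcs}
d(\hat a,\hat b)\le2\quad\text{if $a$ and $b$ are equal, disjoint, or cross once in $\Int S$.}
\end{equation}

\begin{definition}
An \emph{$\ep$-wave} is an essential arc $w\subset S$ with $\hat w\in\mathcal D^\ep$.
\end{definition}

\begin{lemma}\label{lem:waves}
If $x\in G^\ep\setminus G^0$, then at least two components of $x\delta\cap S$ are $\ep$-waves.
\end{lemma}

\begin{proof}
Take $\ep=+$. By Lemma~\ref{lem:stabilizer}, the curve $x\delta$ crosses $\delta$, misses $m^-$, and bounds a disk $D\subset U^+$. After innermost disk surgeries, $D\cap\Delta^+$ is a nonempty collection of arcs. These cut off at least two outermost subdisks from $D$. Let $B$ be one of them, and put $w=B\cap\Sig$. Since $x\delta$ and $\delta$ are in minimal position, $w$ is an essential arc in $S$ or in $T$.

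Suppose that $w\subset T$. The union of $B$ with a subdisk of $\Delta^+$ is a disk in $U^+$ whose boundary is a nonseparating curve in $T$. This curve misses $m^-$, so it is parallel to $m^-$. But $m^-$ does not bound a disk in $U^+$, because it meets $m^+$ exactly once.

Thus $w\subset S$, and $B\subset V^+\setminus\Int Z$. Extending $B$ across the half-ball $V^+\cap Z$ gives a disk in $V^+$ bounded by $\hat w$.
\end{proof}

\begin{proposition}\label{prop:doubling}
Suppose that $d(\Sig')\ge7$. Let $x^-\in G^-\setminus G^0$ and $x^+\in G^+\setminus G^0$. Then every curve $\gamma\subset\Sig$ satisfies
\[
\max\{\,i(\gamma,x^-\delta),\ i(\gamma,x^+\delta)\,\}\ge 2\,i(\gamma,\delta).
\]
\end{proposition}

\begin{proof}
Write $i(\gamma,\delta)=2k$, and assume that $k>0$. Perturb the geodesic $\gamma$ so that it is transverse to $\delta$ and $x^\pm\delta$, meets each of them minimally, and avoids the points of $\delta\cap x^\pm\delta$. Then $\gamma\cap S$ consists of $k$ essential arcs.

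Suppose that $i(\gamma,x^\ep\delta)<4k$ for both signs. By Lemma~\ref{lem:waves}, $x^\ep\delta$ contains two disjoint $\ep$-waves. There are $2k$ ways to pair an arc of $\gamma\cap S$ with one of these waves, and the pairs have fewer than $4k$ crossings in total. So some arc $a^\ep$ of $\gamma\cap S$ crosses some $\ep$-wave $w^\ep$ at most once. The arcs $a^-$ and $a^+$ are equal or disjoint. By \eqref{eq:arcs},
\[
d(\Sig')\le d(\hat w^-,\hat a^-)+d(\hat a^-,\hat a^+)+d(\hat a^+,\hat w^+)\le6,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $c_j=i(\delta,x_1\cdots x_j\delta)$ for $0\le j\le n$. Then $c_0=0$, and $c_1\ge4$ by Lemma~\ref{lem:waves}. For $1\le j<n$, the curve $\gamma=(x_1\cdots x_j)^{-1}\delta$ satisfies
\[
i(\gamma,x_j^{-1}\delta)=c_{j-1},\qquad i(\gamma,\delta)=c_j,\qquad i(\gamma,x_{j+1}\delta)=c_{j+1}.
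\]
One of $x_j^{-1}$, $x_{j+1}$ lies in $G^-\setminus G^0$ and the other in $G^+\setminus G^0$. So Proposition~\ref{prop:doubling} gives
\[
\max\{c_{j-1},c_{j+1}\}\ge2c_j .
\]
By induction on $j$ we have $c_{j-1}<c_j$, and therefore $c_{j+1}\ge2c_j$. Hence $c_n\ge2^{n+1}$.

Every element of $G^-*_{G^0}G^+$ outside $G^0$ is such a product $x_1\cdots x_n$. Its image in $G$ moves $\delta$, and so is nontrivial. Since $G^0$ also injects, the kernel is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g\ge2$, the hypothesis gives $d(\Sig')\ge 2g+3\ge7$. The homomorphism is injective by Theorem~\ref{thm:growth} and surjective by Theorem~\ref{thm:johnson}.
\end{proof}

We now pass from groups to spaces. Under our hypothesis $M$ is hyperbolic, by \cite{He01} and geometrization. So $\Diff(M)$ has finitely many components, and each is contractible \cite{Ga01}.

\begin{proof}[Proof of Corollary~\ref{cor:space}]
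We begin with the argument of Johnson--McCullough \cite{JM13}. For $N=M$, $W^\pm$ or $P$, the identity components of $\Diff(N)$ and $\Diff(N,\Sig)$ are contractible \cite{EE69,Ha76,Ha83,Ga01}. The first of these fibers over the space $\He(N)$ of surfaces in $\Int N$ isotopic to $\Sig$. The components of the fiber are contractible and are indexed by $\Isot(N,\Sig)$. Hence $\He(N)$ is aspherical with fundamental group $\Isot(N,\Sig)$.

By Scharlemann--Thompson \cite{ST93}, a genus $g+1$ Heegaard surface of $W^\pm$ is unique up to isotopy, and so is one of $P$ that separates the two boundary components. Identifying $M\setminus K^\mp$ with $\Int W^\pm$, we get $\He^\pm\cong\He(W^\pm)$. By Theorem~\ref{thm:johnson}, $G$ preserves each side of $\Sig$, so the sides of the surfaces in $\He$ can be labeled $\pm$ continuously. As $\He^\pm$ is connected, each of its members has $K^\mp$ on the side labeled $\mp$. Thus $\He^-\cap\He^+$ consists of the genus $g+1$ Heegaard surfaces of the exterior of $K^-\cup K^+$ that separate $K^-$ from $K^+$. That is, $\He^-\cap\He^+\cong\He(P)$.

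The sets $\He^\pm$ are open, and the inclusions of our four spaces induce the inclusions $G^0\subset G^\pm\subset G$. A union of two aspherical spaces along a $\pi_1$-injective aspherical subspace is aspherical \cite[Theorem~1B.11]{Ha02}. So $\He^-\cup\He^+$ is aspherical with fundamental group $G^-*_{G^0}G^+$. By Theorem~\ref{thm:main}, its inclusion in $\He$ is a weak homotopy equivalence. Both spaces are Fr\'echet manifolds and have the homotopy type of CW complexes (see \cite{JM13}), so the inclusion is a homotopy equivalence.
\end{proof}

\section{Second homology of the isotopy subgroup}\label{sec:handlebody}

\subsection{Proof of Theorem~\ref{thm:handlebody}}

Let $\Unk(V)$ be the space of unparametrized, properly embedded, boundary parallel arcs in $V$. Scharlemann \cite[Theorem~5.1]{Sc13} proved that
\[
\Isot(V,\Sig)\cong\pi_1(\Unk(V)).
\]
We will map $\Unk(V)$ to an aspherical $4$-manifold $Y$, and find infinitely many tori in $\Unk(V)$ whose images are independent in $H_2(Y;\Q)$.

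Choose disjoint meridian disks $E,E'\subset V$ and disjoint curves $\lambda,\lambda'\subset\partial V$ such that $\lambda$ meets $E$ once and misses $E'$, while $\lambda'$ meets $E'$ once and misses $E$. Put $\mu=\partial E$. Let $\widetilde V$ be the infinite cyclic cover of $V$ dual to $E'$, let $\tau$ generate its deck group, and put $F=\partial\widetilde V$. Lift $\mu\cup\lambda$ to $\mu_0\cup\lambda_0\subset F$, and set $\mu_j=\tau^j\mu_0$ and $\lambda_j=\tau^j\lambda_0$. Then $\mu_j$ meets $\lambda_k$ once if $j=k$, and is disjoint from it otherwise.

Let $Y$ be the space of unordered pairs of distinct points of $F$, modulo the diagonal action of $\tau$. It is an oriented $4$-manifold. It is aspherical, because it is covered by the complement of the diagonal in $F\times F$, which fibers over $F$ with fiber a once-punctured copy of $F$. Lifting an arc to $\widetilde V$ and recording its endpoints defines a continuous map
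\[
e\colon\Unk(V)\longrightarrow Y .
\]

For $n\ge1$, let $A_n$ and $B_n$ be the images in $Y$ of the tori $\mu_0\times\mu_n$ and $\lambda_0\times\lambda_n$.

\begin{lemma}\label{lem:independent}
The classes $[A_n]$, $n\ge1$, are linearly independent in $H_2(Y;\Q)$.
\end{lemma}

\begin{proof}
A point of $A_n\cap B_k$ is represented by a pair with one point on each of $\mu_0,\mu_n$ and, for some $j$, one point on each of $\lambda_j,\lambda_{j+k}$. This forces $\{0,n\}=\{j,j+k\}$, so $j=0$ and $n=k$. When $n=k$ there is exactly one such pair, and the intersection there is transverse. Thus $[A_n]\cdot[B_k]$ is $\pm1$ for $n=k$ and is $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:tori}
For each $n\ge1$ there is a map $S^1\times S^1\to\Unk(V)$ whose composition with $e$ represents $\pm[A_n]$.
\end{lemma}

\begin{proof}
Take a thin product neighborhood $E\times J$ of $E$, and let $V_0$ be the closure of its complement in $V$. Choose a simple arc in $\partial V\cap V_0$ from $\mu\times\{-1\}$ to $\mu\times\{1\}$ that crosses $\lambda'$ once. A Dehn twist about $\lambda'$ changes its algebraic intersection number with $E'$ by $\pm1$. So a suitable power of this twist produces a simple arc $a$ with a lift running from $\mu_0\times\{-1\}$ to $\mu_n\times\{1\}$.

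Extend $a$ by radii of the disks $E\times\{\pm1\}$ to an arc in $\partial V_0$ joining their centers. Push the interior of this arc into $\Int V_0$, and call the result $b$. For $p\in\mu\times\{-1\}$ and $q\in\mu\times\{1\}$, let $I_{p,q}$ be the union of $b$ with the radii ending at $p$ and $q$, with its two corners rounded. This is a continuous family of properly embedded arcs in $V$, parametrized by a torus. When $p$ and $q$ are the endpoints of $a$, the arc $I_{p,q}$ is parallel to $a$. Hence every $I_{p,q}$ is boundary parallel. The map $e$ takes this family to the image of $(\mu_0\times\{-1\})\times(\mu_n\times\{1\})$, which is homotopic to $A_n$.
\end{proof}

Since $Y$ is aspherical, the map induced by $e$ on $H_2(\,\cdot\,;\Q)$ factors through $H_2(\pi_1(\Unk(V));\Q)$. By the two lemmas, its image is infinite-dimensional. A finitely presented group has finite-dimensional second rational homology, so Theorem~\ref{thm:handlebody} follows. \qed

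\begin{remark}
The opposite conclusion is drawn in \cite{Ig24} from Lemma~5.2 of that paper. The last step in the proof of that lemma shrinks a loop of arcs along parallelism disks, and it requires each intermediate arc to miss either a fixed spine of $V$ or a fixed system of meridian disks. This fails whenever a parallelism disk passes through a point where the spine meets a meridian disk, and such an event is not excluded there. The lemma is not used in Iguchi's proof of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:notfp}}

We first check that $G^0$ is finitely presented. Its elements fix $m^-$ and $m^+$, and hence preserve $T$. Collapsing $T$ to a point gives a homomorphism from $G^0$ to the mapping class group of $\Sig'$ with one marked point. Elements of $G^0$ act on $\pi_1(P)=\pi_1(\Sig')$ by inner automorphisms. So the image lies in the point-pushing subgroup $\pi_1(\Sig')$ of the Birman exact sequence \cite{FM12}. Sliding the ball $Z$ around loops shows that the image is all of this subgroup. An element of the kernel is supported in $T$ and fixes $m^\pm$, so it is a power of the half twist about $\delta$. Thus $G^0$ is an extension of a surface group by a cyclic group, and is finitely presented.

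By Theorem~\ref{thm:main} there is a Mayer--Vietoris exact sequence
\[
H_2(G^0;\Q)\longrightarrow H_2(G^-;\Q)\oplus H_2(G^+;\Q)\longrightarrow H_2(G;\Q).
\]
The first term is finite-dimensional, and by Theorem~\ref{thm:handlebody} the second is not. So $H_2(G;\Q)$ is infinite-dimensional, and $G$ is not finitely presented. Finally, $G$ has finite index in $\MCG(M,\Sig)$ because $\MCG(M)$ is finite. Therefore $\MCG(M,\Sig)$ is not finitely presented either. \qed

\end{document}
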